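\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Best fitting models for ancient cylindrical flows]{Ancient cylindrical flows and their best fitting models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bamler-Lai classified all ancient asymptotically cylindrical mean curvature flows, and Choi-Haslhofer then found a shorter route to two of the three cases: fast convergence to the cylinder forces a bowl times a Euclidean factor, and slow convergence forces an ancient oval. We deduce both statements from one improvement of flatness argument, in which cylinders and bowls form a single family of models. The main ingredient is an explicit function that vanishes on the model and is a subsolution of the heat equation along every Brakke flow. The argument needs no graphical radius, Merle-Zaag analysis, shrinker barriers or strong maximum principle for Brakke flows.
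\end{abstract}

\maketitle

\section{Introduction}

An ancient asymptotically cylindrical flow is an ancient unit-regular integral Brakke flow in $\R^{n+1}$ that has a multiplicity-one round shrinking cylinder as tangent flow at $-\infty$. It is called nontrivial if it is not itself a shrinking cylinder. Bamler-Lai \cite{BL1,BL2} proved that every nontrivial such flow is a bowl, an ancient oval or a translating oval-bowl, possibly times a Euclidean factor, and thereby settled the mean-convex neighborhood conjecture. Earlier milestones were the uniqueness theorems of Angenent-Daskalopoulos-Sesum \cite{ADS} and Brendle-Choi \cite{BC}, and the solution of the conjecture for necks by Choi-Haslhofer-Hershkovits \cite{CHH} and Choi-Haslhofer-Hershkovits-White \cite{CHHW}.

The cases of the classification are distinguished by the rate of convergence to the cylinder. In suitable coordinates, the renormalized flow $e^{\tau/2}M_{-e^{-\tau}}$ of $\cM=\{M_t\}$ converges for $\tau\to-\infty$ to $\Gamma=\R^k\times S^{n-k}(\sqrt{2(n-k)})$, where $1\le k\le n-1$, see \cite{CM}. By Du-Zhu \cite{DZ}, the coordinates can be chosen such that its graph function over $\Gamma$ satisfies
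\begin{equation}\label{eq_quant}
u=-\sqrt{2(n-k)}\sum_{j\in\mathcal I}\frac{y_j^2-2}{4|\tau|}+o(|\tau|^{-1})
\end{equation}
uniformly on compact sets, for some $\mathcal I\subseteq\{1,\ldots,k\}$, and if $\mathcal I=\emptyset$ then $u$ decays exponentially. As in \cite{CH}, the convergence is called \emph{fast} if $\mathcal I=\emptyset$ and \emph{slow} if $|\mathcal I|=k$. An \emph{ancient oval} is a compact ancient noncollapsed flow other than a round shrinking sphere. We give a new proof of the following part of the classification, which is the main theorem of Choi-Haslhofer \cite{CH}.

\begin{theorem}[fast or slow convergence]\label{thm_main}
A nontrivial ancient asymptotically cylindrical flow is $\R^{k-1}\times\mathrm{Bowl}_{n+1-k}$ in the case of fast convergence, and is an ancient oval in the case of slow convergence.
\end{theorem}

The idea is to regard a shrinking cylinder as a bowl of infinite speed. Cylinders and bowls then form one family of models, and the tangent space of this family at the cylinder consists of all affine functions. These are exactly the solutions of the heat equation on the shrinking cylinder of parabolic degree less than two. So if a flow is close to a model, we can refit the model at each smaller scale, and the scale-invariant distance grows more slowly than any given power of the ratio of scales. To make this work, we have to control the part of the flow that is not known to be graphical, or even smooth. This is done by one pointwise computation (Proposition \ref{prop_sub}), which turns Huisken's monotonicity formula into a bound for the distance to the model. The bound includes the tip of the bowl, is uniform as the bowl degenerates to a cylinder, and has no additive error.

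Both cases now follow from the same statement (Theorem \ref{thm_fit}). If the convergence is fast, the distance to the cylinder at scale $R$ is $O(R^{-\gamma})$. We refit down to a fixed scale and let $R\to\infty$, so the flow is a model. If the convergence is slow, we center at a point of the flow at distance $\ell$ from the origin. There, \eqref{eq_quant} exhibits a model at distance $O(1/\log\ell)$, and its tip scale is smaller than $\ell$ only by a logarithmic factor. Hence the flow is still close to a model when the refitting stops.

In \cite{CH}, the fast case starts from a fine cylindrical expansion. It continues with a Merle-Zaag analysis for a truncated difference function, estimates for the cylindrical scale and the cap size, and the strong maximum principle for Brakke flows. The slow case uses shrinker barriers, the fast case, and the fact that blowdown limits have fast convergence. None of these steps is needed here. From the theory of cylindrical flows we use only the asymptotics on compact sets that define the two cases. As explained in \cite{CH}, Theorem \ref{thm_main} with $k=1$ gives mean-convex neighborhoods of neck-singularities. We do not treat the mixed case $0<|\mathcal I|<k$.

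Several of the ideas have earlier sources. Comparison with a best fitting translator was used in \cite{CHH_tr,BL1,BL2,CH}. The observation that recentering turns the quadratic term in \eqref{eq_quant} into a linear one is the basis of the slow case in \cite{CH}, and blowdown limits were identified with cylinders and bowls in \cite{BL1}. Improvement of flatness goes back to De Giorgi and Allard. Its combination with non-concentration estimates is due to Simon \cite{Simon}, and the Liouville theorem of Edelen-Sz\'ekelyhidi \cite{ES} is an elliptic relative of our fast case. Sun-Wang-Xue \cite{SWX1,SWX2} obtained non-concentration relative to cylindrical flows from a weighted monotonicity formula; see also Ghosh \cite{Ghosh}. What appears to be new is the subsolution for the whole family of bowls, and the resulting common proof of the two cases.

\section{Comparison with cylinders and bowls}

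Throughout, $m=n-k$ and $x=(y,z)\in\R^k\times\R^{m+1}$. In this section all constants depend only on $n$ and $k$, unless stated otherwise. By a \emph{flow} we mean a unit-regular integral Brakke flow $(\mu_t)$ whose entropy is at most that of $\Gamma$, and thus less than $2$. Ancient asymptotically cylindrical flows obey this bound by monotonicity. We write $\cM=\{M_t\}$ also for the space-time support, $\cD_\sigma(x,t)=(\sigma x,\sigma^2t)$ for parabolic dilations, and $\rho_X$ for the $n$-dimensional backwards heat kernel centered at $X$.

Given a unit vector $\nu$ and a function $G$ on space-time with spatial derivative $DG$, let $\nabla G$ be the projection of $DG$ to $\nu^\perp$, and set
\[
\Box G=\partial_tG-\mathrm{tr}_{\nu^\perp}D^2G.
\]
Along a smooth flow with unit normal $\nu$, this is the intrinsic heat operator. We use the following standard facts, see \cite{Brakke,Ecker,Huisken90,Ilmanen,White} and the preliminaries of \cite{CHHW}.

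\begin{itemize}
\item \emph{Monotonicity.} Let $G\ge0$ be a $C^2$ function that grows polynomially together with its derivatives, and suppose $\Box G\le0$ for all $\nu$. Then $\int G\rho_X\,d\mu_t$ is nonincreasing.\footnote{Test Brakke's inequality with $G\rho_X$, and add the first variation identity for the vector field $GD\rho_X-\rho_XDG$.} Since every point of the support has Gaussian density at least $1$, it follows that
\begin{equation}\label{eq_mvi}
G(X)\le\int G\rho_X\,d\mu_t\qquad\textrm{for }X=(x_0,t_0)\in\cM\textrm{ and }t<t_0.
\end{equation}
\item \emph{Compactness and local regularity.} Any sequence of flows subconverges to a flow, and points of the limit are limits of points of the sequence. If for $t<t_0$ the limit is smooth with multiplicity one, then the convergence is locally smooth there. If the limit extends smoothly to time $t_0$, then the convergence is locally smooth up to and including time $t_0$.
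\item \emph{Constancy.} For almost every $t$, if $\mu_t$ is supported in a smooth connected hypersurface, then it is an integer multiple of the area measure of that hypersurface.
\end{itemize}

\subsection{A subsolution for the family of models}

The bowl with unit speed is the graph of a smooth rotationally symmetric function $\varphi(|z|)$. By \cite[Lemmas 2.1 and 2.2]{CSS}, it is strictly convex and
\begin{equation}\label{eq_bowl}
\frac{\varphi''}{1+\varphi'^2}+\frac{m\varphi'}{s}=1,\qquad\varphi'(s)=\frac sm-\frac1s+O(s^{-2})\quad\textrm{for }s\to\infty.
\end{equation}
We normalize $\varphi(0)=0$. Note that $\varphi''$ and $\varphi'/s$ both tend to $1/(m+1)$ for $s\to0$, and to $1/m$ for $s\to\infty$.

\begin{lemma}[bowl profile]\label{lem_bowl}
Let $w=\sqrt{1+\varphi'^2}$. There is a $\kappa<1$, such that $\max\{\varphi'',\varphi'/s\}\le\kappa w$.
\end{lemma}

\begin{proof}
The left hand side is bounded and $w\to\infty$, so it is enough to show that $\max\{\varphi'',\varphi'/s\}<w$ at each point. This holds at $s=0$. For $s>0$, set $q=1-m\varphi'/s=\varphi''/w^2>0$. Then $\varphi'/s<1/m\le w$. Moreover, \eqref{eq_bowl} gives $(s^m\varphi')'>s^m$, so $q<1/(m+1)\le1/2$. Suppose that $Y=\varphi''/w=wq$ reaches the value $1$ for the first time at some $s>0$. At this point $\varphi''=w=1/q>2$ and $m\varphi'/s=(w-1)/w$. Hence
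\[
\varphi'Y'=\frac{\varphi'^2}{w}-\frac{mw\varphi'}{s}\Big(\varphi''-\frac{\varphi'}{s}\Big)\le\frac{w^2-1}{w}-(w-1)\Big(w-\frac{w-1}{w}\Big).
\]
The right hand side equals $(w-1)(2-w)<0$, a contradiction.
\end{proof}

For $a\in\R^k\setminus\{0\}$ let $\Phi_a(z)=|a|^2\varphi(|z|/|a|)$, and let $\Phi_0(z)=|z|^2/(2m)$. The \emph{model} $\cN=(a,b,c)\in\R^k\times\R^{m+1}\times\R$ is the zero set of
\begin{equation}
F_\cN(x,t)=\Phi_a(z-b)-a\cdot y+t-c.
\end{equation}
For $a\ne0$ this is $\R^{k-1}\times\mathrm{Bowl}_{m+1}$ translating with velocity $a/|a|^2$. For $a=0$ it is a shrinking cylinder that becomes extinct at time $c$. We write $\cC=(0,0,0)$. Space-time translates of models are models, and $\cD_\sigma\cN=(\sigma a,\sigma b,\sigma^2c)$.

By \eqref{eq_bowl} we have $D\Phi_a=z/m+O(|a|)$. Also, with $s=|z|/|a|$, we have $|\partial_a\Phi_a|=|a|\,|2\varphi-s\varphi'|\le C|a|\log(2+s)$. Hence $F_\cN$ is $C^1$ jointly in $(a,b,c,x,t)$, including at $a=0$, and
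\begin{equation}\label{eq_tangent}
\tfrac{d}{d\eps}\big|_{\eps=0}F_{\eps(a,b,c)}=-\big(c+a\cdot y+\tfrac1m b\cdot z\big).
\end{equation}

Let us abbreviate $F=F_\cN$ and $\Phi=\Phi_a(z-b)$. For $a\neq0$ and $s=|z-b|/|a|$, we have $|DF|=|a|w(s)$, and the nonzero eigenvalues of $D^2F$ are $\varphi''(s)$ and $\varphi'(s)/s$. So there is a $C_0\ge1$ such that all models, including those with $a=0$, satisfy
\begin{equation}\label{eq_F}
0\le D^2F\le C_0,\qquad|a|\,|D^2F|\le\kappa|DF|,\qquad C_0^{-1}\le\frac{|DF|^2}{|a|^2+\Phi}\le C_0,
\end{equation}
where $|D^2F|$ is the operator norm. All level sets of $F$ move by mean curvature. Thus, with $\bar\nu=DF/|DF|$, we have
\begin{equation}\label{eq_boxF}
\Box F=D^2F(\nu,\nu)-D^2F(\bar\nu,\bar\nu).
\end{equation}
The nonzero eigenvalues of $\nu\otimes\nu-\bar\nu\otimes\bar\nu$ are $\pm|\nabla F|/|DF|$, and $D^2F\ge0$, so
\begin{equation}\label{eq_boxF2}
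|\Box F|\le\frac{|D^2F|}{|DF|}|\nabla F|\le C_0.
\end{equation}
By continuity, $|\Box F|\le C_0$ also holds where $DF=0$.

Fix $\beta=6C_0$, and then $K\ge64C_0$ with $6\beta/K<1-\kappa$. We will measure the deviation from $\cN$ by
\begin{equation}
g_\cN=\lambda_+^\beta|F|,\qquad\textrm{where }\lambda=a\cdot y-t+c+K|a|^2.
\end{equation}

\begin{proposition}[subsolution]\label{prop_sub}
There is an even integer $p\ge4$, such that $\Box(g_\cN^p)\le0$ for all models $\cN$ and all unit vectors $\nu$.
\end{proposition}

\begin{proof}
Let $\alpha=\beta p$ and $G=g_\cN^p=\lambda_+^\alpha F^p$. Where $G$ vanishes, so do its first two derivatives, so we may assume $\lambda>0$ and $F\ne0$. Note that $\Box\lambda=-1$ and $|\nabla\lambda|\le|a|$. Setting $\xi=p|\nabla F|/|F|$ and $\zeta=\alpha|\nabla\lambda|/\lambda$, and using $\alpha\ge p$, we get
\begin{align}
\frac{\Box G}{G}&\le-\frac\alpha\lambda+\frac{p|\Box F|}{|F|}-\Big(1-\frac1\alpha\Big)\zeta^2-\Big(1-\frac1p\Big)\xi^2+2\xi\zeta\nonumber\\
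&\le-\frac\alpha\lambda+\frac{p|\Box F|}{|F|}+\frac2p\xi\zeta-\Big(1-\frac1p\Big)(\xi-\zeta)^2.\label{eq_boxG}
\end{align}
Write $F=h-\lambda$, where $h=\Phi+K|a|^2$.

If $|F|\ge h/2$, then $\lambda\le3|F|$, $|a|^2\le2|F|/K$ and $|DF|^2\le2C_0|F|$. Therefore
\[
\frac{p|\Box F|}{|F|}+\frac2p\xi\zeta\le\Big(\frac{3C_0}{\beta}+4\sqrt{\frac{C_0}{K}}\,\Big)\frac\alpha\lambda\le\frac\alpha\lambda,
\]
and so $\Box G\le0$.

If $|F|<h/2$, then $h/2<\lambda<2h$. By \eqref{eq_F}, the quotient $B=|D^2F|/|DF|$ satisfies $B\zeta\le\kappa\alpha/\lambda$ and $B^2\le2C_0^3K/\lambda$. Moreover, $\zeta^2\le2\alpha^2/(K\lambda)$. Together with \eqref{eq_boxF2} this gives
\begin{align*}
\frac{p|\Box F|}{|F|}&\le B\xi\le B\zeta+B^2+\frac{(\xi-\zeta)^2}{4}\le\frac{\kappa\alpha+2C_0^3K}{\lambda}+\frac{(\xi-\zeta)^2}{4},\\
\frac2p\xi\zeta&\le\frac{3\zeta^2+(\xi-\zeta)^2}{p}\le\frac{6\beta}{K}\frac\alpha\lambda+\frac{(\xi-\zeta)^2}{p}.
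\end{align*}
Inserting these bounds in \eqref{eq_boxG}, we obtain
\[
\lambda\frac{\Box G}{G}\le-\Big(1-\kappa-\frac{6\beta}{K}\Big)\beta p+2C_0^3K,
\]
which is negative for $p$ large enough.
\end{proof}

We define the distance from a flow $\cM$ to a model $\cN$ at scale $R$ by
\begin{equation}
E(\cM,\cN,R)=R^{-2\beta-2}\sup_{x\in M_{-R^2}}g_\cN(x,-R^2)\,e^{-|x|/R}.
\end{equation}
It is invariant under simultaneous dilation of $\cM$, $\cN$ and $R$.

\begin{corollary}[non-concentration]\label{cor_nc}
All $(x,t)\in\cM$ with $-R^2\le t\le0$ satisfy
\[
g_\cN(x,t)\le CR^{2\beta+2}E(\cM,\cN,R)\,e^{|x|/R}.
\]
\end{corollary}

\begin{proof}
We may assume $R=1$ and $t>-1$. Apply \eqref{eq_mvi} to $g_\cN^p$ at time $-1$, and note that $\int e^{p|x'-x|}\rho_{(x,t)}(x',-1)\,d\mu_{-1}(x')\le C$ by the entropy bound.
\end{proof}

\begin{lemma}[rigidity]\label{lem_rigid}
Let $\cM$ be a flow on $(-T,0)$ that is a limit of flows containing the space-time origin, and suppose $g_\cN=0$ on $\cM$. Assume either that $T=\infty$, or that $a=0$ and $c>-T$. Then $\cM=\cN$ on $(-T,0)$, and $0\in\cN$.
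\end{lemma}

\begin{proof}
Suppose first that $a\ne0$. Then $\cM$ lies in the union of $\cN$ and $\{\lambda\le0\}$. These closed sets are disjoint, since $\lambda\ge K|a|^2$ on $\cN$. So the part of $\cM$ in $\{\lambda\le0\}$ is an ancient Brakke flow by itself. The halfspaces $\{\lambda(\cdot,t)\le0\}$ recede linearly in $|t|$, so for any $X$ the integral of $\rho_X$ over this part tends to zero for $t\to-\infty$. By \eqref{eq_mvi} with $G=1$, this part is empty.

Thus, in both cases $\cM\subseteq\cN$ for $t<t_*$, where $t_*=0$ if $a\ne0$, and $t_*=\min\{c,0\}$ if $a=0$. The inequality $\int\rho_0\,d\mu_t\ge1$ passes to limits, so it holds for $\cM$. By constancy and the entropy bound, $\mu_t$ is the area measure of $N_t$ for almost all $t<t_*$, and hence for all $t<t_*$ by Brakke's inequality. If we had $t_*<0$ or $0\notin\cN$, then $\int_{N_t}\rho_0$ would tend to zero for $t\nearrow t_*$, which is impossible.
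\end{proof}

\subsection{From linearization to the best fitting model}

\begin{lemma}[linearization]\label{lem_lin}
There is a $C_1<\infty$ with the following property. Let $\cM^i\ni0$ be flows, and let $\cN^i=(a_i,b_i,c_i)$ be models with $a_i,b_i\to0$ and $|c_i|\le1/2$. Suppose $E(\cM^i,\cN^i,1)\le d_i$, where $0<d_i\to0$. Then $c_i\to0$, and along a subsequence the following holds.
\begin{enumerate}
\item For $-1<t<0$, the flows $\cM^i$ converge smoothly to $\cC$, and the functions $F_{\cN^i}/d_i$ on $\cM^i$ converge locally uniformly to a function $v$ on $\cC$.
\item There is a unique affine function $P(x)=c'+a'\cdot y+\frac1mb'\cdot z$ such that $|v-P|=O\big((|x|^2+|t|)e^{|x|}\big)$ on $\cC\cap\{-\frac14\le t<0\}$. Its coefficients satisfy $|a'|+|b'|+|c'|\le C_1$.
\item For every $\theta\in(0,\frac12]$, the models $\tilde\cN^i=\cN^i+d_i(a',b',c')$ satisfy $E(\cM^i,\tilde\cN^i,\theta)\le C_1d_i$ for large $i$.
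\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{cor_nc} we have
\begin{equation}\label{eq_apriori}
g_{\cN^i}\le Cd_ie^{|x|}\qquad\textrm{on }\cM^i\cap\{-1\le t\le0\}.
\end{equation}
So Lemma \ref{lem_rigid} applies to every subsequential limit of $(\cM^i,\cN^i)$. It shows that $c_i\to0$ and $\cM^i\to\cC$, and the convergence is smooth for $-1<t<0$.

On compact subsets of this region, the outward normal $\nu$ of $\cM^i$ and the vector $\bar\nu$ of $F=F_{\cN^i}$ both converge to $z/|z|$. Moreover, $|DF|\to|z|/m$, and $mD^2F$ converges to the projection to $\R^{m+1}$. Since $\nu+\bar\nu$ is orthogonal to $\nu-\bar\nu$, equation \eqref{eq_boxF} yields
\[
|\Box F|=\big|\big\langle(D^2F-\tfrac1m\mathrm{Id})(\nu+\bar\nu),\nu-\bar\nu\big\rangle\big|\le o(1)|\nabla F|.
\]
Thus $F_{\cN^i}/d_i$ solves the heat equation on $\cM^i$ with a drift that tends to zero. It is locally bounded by \eqref{eq_apriori}. By interior estimates, a subsequence converges to a solution of
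\[
v_t=\Delta_yv+\frac{1}{2m|t|}\Delta_{S^m}v,\qquad|v|\le C|t|^{-\beta}e^{|x|}.
\]
This proves (1).

By uniqueness for solutions of exponential growth, $v$ is obtained from $v(\cdot,-\frac12)$ by applying the heat semigroups of $\R^k$ and $S^m$. The latter damps spherical harmonics of degree $j$ by the factor $|2t|^{j(j+m-1)/(2m)}$. Splitting off the degrees $0$ and $1$, we get for $-\frac14\le t<0$ that
\[
\big|v-v_0(y,t)-z\cdot v_1(y,t)\big|\le C|t|^{1+1/m}e^{|y|}.
\]
Here $v_0$ and $v_1$ solve the heat equation on $\R^k$, with data at time $-\frac12$ bounded by $Ce^{|y|}$. They extend smoothly to $t=0$, and for $-\frac14\le t\le0$ their derivatives of order at most two are bounded by $Ce^{|y|}$. By Taylor's theorem, $P=v_0(0,0)+Dv_0(0,0)\cdot y+v_1(0,0)\cdot z$ has bounded coefficients and satisfies
\begin{equation}\label{eq_taylor}
|v-P|\le C(|x|^2+|t|)e^{|x|}.
\end{equation}
An affine function that is $O(|x|^2+|t|)$ on $\cC$ near the origin vanishes, so (2) follows.

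By \eqref{eq_tangent}, the functions $F_{\tilde\cN^i}/d_i$ converge to $v-P$. So at time $-\theta^2$, uniformly on bounded sets, we have
\[
g_{\tilde\cN^i}/d_i\to\theta^{2\beta}|v-P|\le C\theta^{2\beta+2}e^{|x|/\theta},
\]
where $C$ is independent of $\theta\le\frac12$, by \eqref{eq_taylor}. On the other hand, $F$ and $\lambda$ are bounded by $C(1+|x|)^2$, and so are their derivatives with respect to the parameters. Together with \eqref{eq_apriori} this gives, on all of $M^i_{-\theta^2}$,
\[
g_{\tilde\cN^i}\le g_{\cN^i}+Cd_i(1+|x|)^{2\beta+2}\le Cd_ie^{|x|}.
\]
This is at most $d_i\theta^{2\beta+2}e^{|x|/\theta}$ outside a ball whose radius depends only on $\theta$. This proves (3).
\end{proof}

\begin{theorem}[best fitting model]\label{thm_fit}
Let $\delta\in(0,\frac12]$. Let $\cM^i\ni0$ be ancient flows and let $\cN^i=(a_i,b_i,c_i)$ be models. Suppose $E(\cM^i,\cN^i,R_i)\le d_i$, where $r_i,R_i,d_i>0$ satisfy
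\[
\frac{|a_i|+|b_i|+|c_i|^{1/2}+r_i}{R_i}\to0,\qquad d_i\Big(\frac{R_i}{r_i}\Big)^\delta\to0.
\]
Then, along a subsequence, there are scales $s_i\ge r_i$ and models $\hat\cN^i=(\hat a_i,\hat b_i,\hat c_i)$ with
\begin{equation}\label{eq_drift}
|\hat a_i-a_i|+|\hat b_i-b_i|\le4C_1d_iR_i,\qquad|\hat c_i-c_i|\le4C_1d_iR_i^2,
\end{equation}
such that the parameters of $\cD_{1/s_i}\hat\cN^i$ converge to those of a model $\cN=(a,b,c)$ containing the origin, and $\cD_{1/s_i}\cM^i\to\cN$ for $t<0$. Moreover, if $(a,b)=0$ then $s_i/r_i$ is bounded.
\end{theorem}

\begin{proof}
Fix $\theta\le\frac12$ with $\theta^{-\delta}\ge C_1$. Scaling and arguing by contradiction, we obtain from Lemma \ref{lem_lin} an $\eps=\eps(\theta)>0$ for which the following refitting step is possible. Suppose that $0\in\cM$, $0<d\le\eps$ and
\[
|a|+|b|\le\eps R,\qquad|c|\le\tfrac12R^2,\qquad E(\cM,(a,b,c),R)\le d.
\]
Then there is a model $(\tilde a,\tilde b,\tilde c)$ with $|\tilde a-a|+|\tilde b-b|\le C_1dR$ and $|\tilde c-c|\le C_1dR^2$, such that
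\[
|\tilde c|\le\tfrac12(\theta R)^2,\qquad E(\cM,(\tilde a,\tilde b,\tilde c),\theta R)\le\theta^{-\delta}d.
\]

For large $i$, we apply this step repeatedly, starting from $\cN^i$. This produces models $\cN^{i,j}=(a_{i,j},b_{i,j},c_{i,j})$ at the scales $R_{i,j}=\theta^jR_i$, with
\[
E(\cM^i,\cN^{i,j},R_{i,j})\le\theta^{-j\delta}d_i.
\]
We stop at the first index $J=J_i$ for which $\theta R_{i,J}<r_i$ or $|a_{i,J}|+|b_{i,J}|>\eps R_{i,J}$. For all $j\le J$ we have $R_{i,j}\ge r_i$, and thus
\begin{equation}\label{eq_small}
\theta^{-j\delta}d_i\le d_i(R_i/r_i)^\delta\to0.
\end{equation}
In particular, the condition $d\le\eps$ holds at every step. For fixed $j$, the quotient $(|a_{i,j}|+|b_{i,j}|+r_i)/R_{i,j}$ tends to zero, so $J_i\to\infty$.

Set $s_i=R_{i,J}$ and $\hat\cN^i=\cN^{i,J}$. Then \eqref{eq_drift} holds, since $\sum_j\theta^{j(1-\delta)}<4$. The last refitting step shows that the parameters of $\cD_{1/s_i}\hat\cN^i$ are bounded. So along a subsequence $\cD_{1/s_i}\hat\cN^i\to\cN$ and $\cD_{1/s_i}\cM^i\to\cM^\infty$. If $(a,b)=0$, then for large $i$ we stopped for the first reason, so $s_i<r_i/\theta$.

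Finally, fix $l\ge1$. By \eqref{eq_small}, the models $\cD_{1/s_i}\cN^{i,J-l}$ also converge to $\cN$, and their distance from $\cD_{1/s_i}\cM^i$ at scale $\theta^{-l}$ tends to zero. Hence, by Corollary \ref{cor_nc}, the function $g_\cN$ vanishes on $\cM^\infty$ for $-\theta^{-2l}<t<0$. Since $l$ is arbitrary, Lemma \ref{lem_rigid} gives $\cM^\infty=\cN$ for $t<0$, and $0\in\cN$.
\end{proof}

To start the iteration, we need to pass from bounds on compact sets to bounds for $E$. Write $f=F_\cC=|z|^2/(2m)+t$. On the graphical part of an ancient asymptotically cylindrical flow we have
\begin{equation}\label{eq_fu}
f=|t|\Big(\frac{2u}{\sqrt{2m}}+\frac{u^2}{2m}\Big).
\end{equation}

\begin{lemma}[initial distance]\label{lem_init}
Let $\cM$ be an ancient asymptotically cylindrical flow with $u=O(\omega(e^{-\tau/2}))$ on each compact set, where $\omega$ is positive and nonincreasing. Then there is a $Q=Q(\cM,\omega)$, such that for all large $R$ and all $X=(x_0,t_0)\in\cM$ with $|x_0|\le R$ and $|t_0|\le R^2$ we have
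\[
E(\cM-X,\cC-X,R)\le Q\omega(R).
\]
\end{lemma}

\begin{proof}
The function $e(R)=E(\cM,\cC,R)=R^{-2}\sup_{M_{-R^2}}|f|e^{-|x|/R}$ is bounded, since $|f|\le|x|^2+|t|$. By Corollary \ref{cor_nc} at scale $2R$, we have $|f|\le CR^2e(2R)e^{|x|/(2R)}$ on $M_{-R^2}$. We use this for $|x|\ge BR$, and \eqref{eq_fu} for $|x|\le BR$. Fixing $B$ large enough, we find a $Q'$ such that
\[
e(R)\le Q'\omega(R)+\tfrac12e(2R)
\]
for all large $R$. Iteration gives $e(R)\le2Q'\omega(R)$. Since $-4R^2\le t_0-R^2\le0$, the assertion follows by applying Corollary \ref{cor_nc} at scale $2R$ once more.
\end{proof}

\section{Flows with fast convergence}

In this section, $\cM$ is a nontrivial ancient asymptotically cylindrical flow with fast convergence. We only use that $u=O(e^{\gamma\tau/2})$ on compact sets, for some $\gamma\in(0,1]$.

\begin{theorem}[fast convergence]\label{thm_fast}
The flow $\cM$ is a translating $\R^{k-1}\times\mathrm{Bowl}_{n+1-k}$.
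\end{theorem}

\begin{proof}
Fix $X=(x_0,t_0)\in\cM$. By Lemma \ref{lem_init}, we can apply Theorem \ref{thm_fit} with
\[
\cM^i=\cM-X,\quad\cN^i=\cC-X,\quad R_i=i,\quad r_i=1,\quad d_i=Qi^{-\gamma},\quad\delta=\gamma/2.
\]
Suppose that $s_i\to\infty$ along a subsequence. Then the limit $\cN$ is the tangent flow $\cC$ at $-\infty$, so $(a,b)=0$, and hence $s_i$ is bounded, a contradiction. We may thus assume that $s_i$ converges to a number in $[1,\infty)$. This shows that $\cM$ agrees with a model for $t<t_0$.

The model does not depend on $X$, since it is determined by the very negative times. As $X$ was arbitrary, and a unit-regular flow cannot vanish at a time when it is smooth, $\cM$ is equal to this model. It is not a cylinder, because $\cM$ is nontrivial.
\end{proof}

\section{Flows with slow convergence}

In this section, $\cM$ is an ancient asymptotically cylindrical flow with slow convergence. By \eqref{eq_quant} and \eqref{eq_fu}, for every $B<\infty$ we have
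\begin{equation}\label{eq_slow}
f=-\frac{|y|^2+2kt+o(|t|)}{2\log|t|}\qquad\textrm{on }M_t\cap\{|x|\le B|t|^{1/2}\},\textrm{ for }t\to-\infty.
\end{equation}

\begin{proposition}[canonical neighborhoods]\label{prop_cn}
Let $X_i=(x_i,t_i)\in\cM$ with $t_i\le0$ and $|x_i|+|t_i|\to\infty$. Then $t_i\to-\infty$. Moreover, along a subsequence, suitable dilations of $\cM-X_i$ converge smoothly for $t\le0$ to a model that contains the origin and is smooth at time zero.
\end{proposition}

\begin{proof}
For both assertions we may pass to subsequences. If $|x_i|^2/|t_i|$ is bounded, then they follow from the convergence of the renormalized flow to $\Gamma$. So we may assume $|t_i|=o(\ell_i^2)$, where $\ell_i=|x_i|$. The flows $\cD_{1/\ell_i}\cM$ converge to $\cC$. By upper semicontinuity of the Gaussian density, $x_i/\ell_i=(y_i,z_i)/\ell_i$ subconverges to a point $(e,0)$ on the axis, where $|e|=1$.

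Let $L_i=\log(\ell_i^2)$, and consider
\[
\cM^i=\cD_{1/\ell_i}(\cM-X_i),\qquad\cN^i=\cD_{1/\ell_i}(\cC-X_i)=\Big(0,-\frac{z_i}{\ell_i},\frac{|t_i|}{\ell_i^2}\Big).
\]
By Lemma \ref{lem_init} we have $E(\cM^i,\cN^i,1)\le Q/L_i$, so Lemma \ref{lem_lin} applies with $d_i=Q/L_i$. Thanks to \eqref{eq_slow} we know the limit explicitly:
\[
v=-\frac{|y+e|^2+2kt}{2Q},\qquad P=-\frac{1+2e\cdot y}{2Q}.
\]
Therefore, for any fixed $\eta\in(0,\frac12]$ and large $i$, we have
\[
E(\cM^i,\tilde\cN^i,\eta)\le\frac{C_1Q}{L_i},\qquad\textrm{where }\tilde\cN^i=\Big(-\frac{e}{L_i},-\frac{z_i}{\ell_i},\frac{|t_i|}{\ell_i^2}-\frac1{2L_i}\Big).
\]
Choose $\eta$ such that $4C_1^2Q\eta\le\frac14$. Apply Theorem \ref{thm_fit} to $\cM^i$ and $\tilde\cN^i$, with $R_i=\eta$, $r_i=L_i^{-2}$, $\delta=\frac14$ and the distance bound $C_1Q/L_i$. We obtain scales $s_i$, models $\hat\cN^i$ and a limit $\cN=(a,b,c)$, and \eqref{eq_drift} gives
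\begin{equation}\label{eq_hat}
\frac{3}{4L_i}\le|\hat a_i|\le\frac{5}{4L_i},\qquad\hat c_i\le\frac{|t_i|}{\ell_i^2}-\frac1{4L_i}.
\end{equation}
Since $\hat a_i/s_i$ converges, $s_iL_i$ is bounded away from zero. So $s_i/r_i\to\infty$, and thus $(a,b)\ne0$. Moreover, $0\in\cN$ means that $c=\Phi_a(-b)$. Hence $\cN$ is either a bowl times $\R^{k-1}$, or a cylinder with extinction time $c>0$. In both cases it is smooth at time zero, so the convergence $\cD_{1/s_i}\cM^i\to\cN$ is smooth for $t\le0$.

It remains to show that $t_i\to-\infty$. If $b\ne0$, then $c>0$, so $\hat c_i>0$ for large $i$. If $b=0$, then $c=0$ and $a\ne0$, so $s_i=O(L_i^{-1})$ and $\hat c_i=o(L_i^{-2})$. Either way, \eqref{eq_hat} yields $|t_i|\ge\ell_i^2/(5L_i)$ for large $i$, and this tends to infinity.
\end{proof}

\begin{theorem}[slow convergence]\label{thm_slow}
The flow $\cM$ is an ancient oval.
\end{theorem}

\begin{proof}
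The first assertion of Proposition \ref{prop_cn} shows that $\cM\cap\{-T\le t\le0\}$ is compact for every $T$. Recall that cylinders and bowls are convex, have positive mean curvature, and are noncollapsed. Hence, by the second assertion, there is an $\alpha_0>0$, and for every $\eps>0$ a $T_\eps<\infty$, such that the following holds at all $(x,t)\in\cM$ with $t\le-T_\eps$:
\begin{itemize}
\item the flow is smooth and its mean curvature vector does not vanish;
\item for the orientation with $H>0$, all principal curvatures are at least $-\eps H$;
\item the two open balls of radius $\alpha_0/H$ tangent to $M_t$ at $x$ are disjoint from $M_t$.
\end{itemize}
In particular, for $t\le-T_1$ the slices $M_t$ are smooth closed embedded hypersurfaces. They are connected. Indeed, each component would be an ancient flow by itself, and would contribute at least $1$ to the Gaussian density at $-\infty$, which is less than $2$.

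By the tensor maximum principle \cite{Hamilton}, the lower bound $-\eps H$ for the principal curvatures is preserved forward in time. Letting $\eps\to0$, we see that $M_t$ is convex for $t\le-T_1$. Being closed, it is strictly convex by the strong maximum principle. By Huisken's theorem \cite{Huisken84}, its classical evolution stays smooth until it shrinks to a round point, and by \cite{Andrews} it stays $\alpha_0$-noncollapsed. The unit-regular flow $\cM$ agrees with this classical evolution. Finally, $\cM$ is not a shrinking sphere, since its tangent flow at $-\infty$ is a cylinder.
\end{proof}

Theorems \ref{thm_fast} and \ref{thm_slow} together prove Theorem \ref{thm_main}.

\end{document}
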